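\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,geometry,tikz}
\numberwithin{equation}{section}

\newcommand{\bM}{{\bf M}}
\newcommand{\bW}{{\bf W}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\rD}{{\rm D}}
\newcommand{\Orec}{\Omega_{\rm rec}}
\newcommand{\Otrap}{\Omega_{\rm trap}}
\newcommand{\myStep}[2]{\medskip\noindent{\bf Step #1} --- #2\\}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\begin{document}

\title{Using convex cells and winding numbers to simplify a proof of chaos in piecewise-linear maps.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Simpson proved that a continuous, two-piece, piecewise-linear map on $\mathbb{R}^N$ has an attractor with a positive Lyapunov exponent if it has a trapping region, a finite set of words encoding the orbits in that region, and an invariant expanding cone for these words. We give a three-step proof of this theorem that includes all orbits meeting the switching manifold. It uses the convex cells on which an iterate of the map is affine, and needs no symbol sequences, no map on the tangent bundle, and no case analysis at the switching manifold. We also give a short proof of Simpson's companion theorem, that his algorithm for the two-dimensional border-collision normal form is correct. Here the geometric conditions tested by the algorithm say that certain triangles are oriented clockwise, so a winding number cannot decrease along orbits.
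\end{abstract}

\section{Introduction}
\label{sec:intro}

To show that a map has a chaotic attractor one often constructs a trapping region, together with a cone of tangent vectors that the derivative preserves and stretches. The cone argument goes back to Alekseev \cite{Al68}. It was applied to the Lozi map by Misiurewicz \cite{Mi80}, and to the two-dimensional border-collision normal form (2d BCNF) by Glendinning and Simpson \cite{GlSi19}. It cannot be used directly when one piece of the map has no unstable eigenvalue.

Simpson \cite{Si20} overcame this by imposing the cone condition on products of the Jacobian matrices, indexed by a finite set of words. His main theorem \cite[Theorem 3.2]{Si20} bounds the Lyapunov exponent at every point of the attractor, including points where iterates of the map are not differentiable. His proof selects an infinite symbol sequence for each tangent vector by a tie-breaking rule on the switching manifold, as in \cite{Si19}. It then lifts the map to the tangent bundle, applies a chain rule for one-sided derivatives, and shows that the lift is invertible. Much of the rest of \cite{Si20} is devoted to verifying the hypotheses for the 2d BCNF, which leads to an algorithm and a proof of its correctness \cite[Theorem 7.2]{Si20}.

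We know of no other proof of either theorem. The closest later works are \cite{GlSi22,SiGl21}, which use products of the form $A_R^q A_L^p$. Their Lyapunov bounds omit a set of measure zero, and they quote the analysis of escape times from \cite{Si20}. Ghosh and Simpson \cite{GhSi24} treat any number of dimensions with a cone for the two Jacobian matrices themselves.

In this paper we prove both theorems at full strength, using no result of \cite{Si20}. For the main theorem the idea is to differentiate $f^n$ all at once. A short segment starting at $x$ lies in a single convex cell of $f^n$, and it does not matter which cell this is, because the hypothesis covers every itinerary of $x$. That piecewise-affine maps can be differentiated in this way is standard in nonsmooth analysis \cite{Sc12}, and the cone estimate remains Alekseev's. The gain is that nothing else is needed.

For the algorithm the saving is larger. In \cite{Si20} a polygon is shown to be simple, its interior angles are estimated, it is covered by convex pieces, and its vertices are moved by different powers of a small parameter. We keep Simpson's idea of joining the points of an orbit, but replace these arguments with a comparison of winding numbers.

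We recall the 2d BCNF in \S\ref{sec:bcnf}, state the main theorem in \S\ref{sec:theory}, and prove it in \S\ref{sec:mainProof}. That proof is independent of everything that follows it. We then construct the cone in \S\ref{sec:iec} and the trapping region in \S\ref{sec:fir}, and combine them in \S\ref{sec:algorithm}. Final comments are given in \S\ref{sec:conc}. Numbered references to \cite{Si20} follow its 2020 arXiv version.

\section{The two-dimensional border-collision normal form}
\label{sec:bcnf}

We study continuous maps on $\mathbb{R}^N$ of the form
\begin{equation}
f(x) = \begin{cases}
A_L x + b, & x \in \Pi_L = \{ x \mid x_1 \le 0 \}, \\
A_R x + b, & x \in \Pi_R = \{ x \mid x_1 \ge 0 \},
\end{cases}
\label{eq:f}
\end{equation}
with switching manifold $\Sigma = \Pi_L \cap \Pi_R$. The motivating example is the 2d BCNF of Nusse and Yorke \cite{NuYo92}, for which
\begin{equation}
A_L = \begin{bmatrix} \tau_L & 1 \\ -\delta_L & 0 \end{bmatrix}, \qquad
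A_R = \begin{bmatrix} \tau_R & 1 \\ -\delta_R & 0 \end{bmatrix}, \qquad
b = \begin{bmatrix} 1 \\ 0 \end{bmatrix}.
\label{eq:bcnf}
\end{equation}
For this family we always assume $\delta_L, \delta_R > 0$, while $\tau_L, \tau_R \in \mathbb{R}$ are arbitrary. Then $f(x)_2$ has the same sign as $-x_1$, and $f(0,y) = (y+1,0)$. Thus $f$ maps $\Pi_L$ onto the upper half-plane and $\Pi_R$ onto the lower half-plane, and is an orientation-preserving homeomorphism.

\section{Definitions and the main theorem}
\label{sec:theory}

In this section and the next, $f$ is any continuous map \eqref{eq:f}. The definitions are those of \cite{Si20}.

\subsection{Trapping regions, cones, and derivatives}

\begin{definition}
A {\em trapping region} is a nonempty compact set $\Otrap$ with $f(\Otrap) \subset {\rm int}(\Otrap)$. Its {\em attracting set} is $\bigcap_{n \ge 0} f^n(\Otrap)$.
\end{definition}

As in \cite{Si20}, the existence of an attractor is understood to follow from that of a trapping region. Our bounds hold on all of $\Otrap$, so it is immaterial which invariant subset of the attracting set is called the attractor.

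\begin{definition}
A {\em cone} is a set $C \subset \mathbb{R}^N$ that is closed under scalar multiplication and contains a nonzero vector. It is {\em invariant and expanding} for a finite set of matrices $\bM$ if there is a constant $c > 1$ such that $M v \in C$ and $\| M v \| \ge c \| v \|$ whenever $M \in \bM$ and $v \in C$.
\label{df:cone}
\end{definition}

The requirement $C \ne \{ 0 \}$ is tacit in \cite{Si20}. It is needed because $\{ 0 \}$ has the stated property for every $\bM$. Lyapunov exponents are defined through the one-sided derivative
\[
\rD^+_v f^n(x) = \lim_{t \to 0^+} \frac{f^n(x + t v) - f^n(x)}{t},
\]
by $\lambda(x,v) = \limsup_{n \to \infty} \frac{1}{n} \ln \| \rD^+_v f^n(x) \|$.

\subsection{Words and recurrent sets}

For a word $\cW = \cW_0 \cdots \cW_{n-1}$ in the symbols $L$ and $R$, put $\Phi(\cW) = A_{\cW_{n-1}} \cdots A_{\cW_0}$. The itineraries of length $n$ of a point $x$ form the set
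\[
\Gamma(x;n) = \left\{ \cW_0 \cdots \cW_{n-1} \;\middle|\; f^i(x) \in \Pi_{\cW_i} \text{ for } 0 \le i < n \right\}.
\]
Fix a finite set $\bW$ of nonempty words, let $L_{\rm max}$ be their greatest length, and put $\bM = \{ \Phi(\cW) \mid \cW \in \bW \}$.

\begin{definition}
A set $\Orec$ is {\em $\bW$-recurrent} if each $x \in \Orec$ has a return time $n \ge 1$, with $f^n(x) \in \Orec$, for which all words in $\Gamma(x;n)$ are concatenations of words in $\bW$.
\label{df:rec}
\end{definition}

\subsection{The bound on the Lyapunov exponent}

\begin{theorem}[{\cite[Theorem 3.2]{Si20}}]
Let $\Orec$ be $\bW$-recurrent, and let $C$ be an invariant expanding cone for $\bM$ with constant $c > 1$. Then each $x \in \Orec$ has a direction $v$ with
\begin{equation}
\liminf_{n \to \infty} \frac{1}{n} \ln \left\| \rD^+_v f^n(x) \right\| \ge \frac{\ln c}{L_{\rm max}} > 0.
\label{eq:liminf}
\end{equation}
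If $f$ is invertible, the same is true of each $x \in \bigcup_{i \in \mathbb{Z}} f^i(\Orec)$. In particular, if this union contains a trapping region $\Otrap$, then $f$ has an attractor in $\Otrap$, and each point of the attractor satisfies \eqref{eq:liminf} for some $v$.
\label{th:main}
\end{theorem}

\section{Convex cells and the proof of the main theorem}
\label{sec:mainProof}

We use one observation.
\begin{itemize}
\item[($*$)] If finitely many closed convex sets cover $\mathbb{R}^N$, then for any $x$ and $v$ one of them contains $x + t v$ for all small $t \ge 0$.
\end{itemize}
Indeed, one of the sets contains $x + v/j$ for infinitely many integers $j \ge 1$. It contains $x$ because it is closed, and the points in between because it is convex.

\begin{proof}[Proof of Theorem \ref{th:main}]~

\myStep{1}{Differentiate on a cell.}
For a word $\cW$ of length $n$, consider the cell $\{ y \mid \cW \in \Gamma(y;n) \}$. By induction on $n$, it is an intersection of preimages of closed half-spaces under affine maps, and on it $f^n$ is affine with linear part $\Phi(\cW)$. The $2^n$ cells cover $\mathbb{R}^N$. So by ($*$), for any $x$ and $v$ the derivative exists and
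\begin{equation}
\rD^+_v f^n(x) = \Phi(\cW) v \quad \text{for some } \cW \in \Gamma(x;n).
\label{eq:cell}
\end{equation}

\myStep{2}{Complete the last word.}
Let $x \in \Orec$, let $v \in C$ be a unit vector, and take $\cW$ from \eqref{eq:cell}. Applying Definition \ref{df:rec} repeatedly gives $m \ge n$ such that all words in $\Gamma(x;m)$ are concatenations of words in $\bW$. One of these begins with $\cW$. So by appending a word $\cV$ of length less than $L_{\rm max}$ (possibly empty) we make $\cW \cV$ a concatenation of $k \ge n/L_{\rm max}$ words in $\bW$. With $\kappa = \max \left[ 1, \| A_L \|, \| A_R \| \right]$, the cone condition gives
\[
c^{\,n/L_{\rm max}} \le c^k \le \| \Phi(\cV) \Phi(\cW) v \| \le \kappa^{L_{\rm max}} \left\| \rD^+_v f^n(x) \right\|.
\]
This holds for every $n \ge 1$, and \eqref{eq:liminf} follows.

\myStep{3}{Move along the orbit.}
If $f$ is invertible then $f(\Pi_L)$ and $f(\Pi_R)$ are closed half-spaces that cover $\mathbb{R}^N$, and $f^{-1}$ is affine on each. So by ($*$), for either sign and any $x$ and $v$, there is a vector $u$ with $f^{\pm 1}(x + t v) = f^{\pm 1}(x) + t u$ for all small $t \ge 0$. Applying $f^n$ gives
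\[
\rD^+_u f^n \big( f^{\pm 1}(x) \big) = \rD^+_v f^{n \pm 1}(x).
\]
Hence \eqref{eq:liminf} passes from $x$ to $f^{\pm 1}(x)$. It therefore holds on $\bigcup_{i \in \mathbb{Z}} f^i(\Orec)$, and so on $\Otrap$ and its attracting set.
\end{proof}

\section{A cone from the dominant eigenvectors}
\label{sec:iec}

We now turn to the algorithm of \cite{Si20}. It tests five conditions, (C1)--(C5), and we keep these labels. The last three concern a finite set $\bM$ of real $2 \times 2$ matrices, with the Euclidean norm.
\begin{itemize}
\item[(C3)] Each $M \in \bM$ has $0 < \det(M) < \frac{1}{4} {\rm trace}(M)^2$ and $M_{12} \ne 0$.
\end{itemize}
Then $M$ has real eigenvalues $\lambda_1$ and $\lambda_2$ of the same sign with $|\lambda_1| > |\lambda_2| > 0$, and corresponding eigenvectors $(1,m_{\rm stab})$ and $(1,m_{\rm unstab})$. Let $J$ be the smallest interval containing $m_{\rm stab}$ for all $M \in \bM$.
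\begin{itemize}
\item[(C4)] Each $M \in \bM$ has $m_{\rm unstab} \notin J$.
\item[(C5)] For each $M \in \bM$, the polynomial $H(m) = \| M (1,m) \|^2 - \| (1,m) \|^2$ is of one of two types. Either it has degree one, and $J$ lies strictly on the side of its root where $H > 0$. Or it has two distinct real roots, $m_{\rm decr}$ where it decreases and $m_{\rm incr}$ where it increases, and two of the following hold:
\[
\max J < m_{\rm decr}, \qquad m_{\rm decr} < m_{\rm incr}, \qquad m_{\rm incr} < \min J.
\]
\end{itemize}

\begin{proposition}
If {\rm (C3)--(C5)} hold, then $C = \{ t (1,m) \mid t \in \mathbb{R},\, m \in J \}$ is an invariant expanding cone for $\bM$.
\label{pr:cone}
\end{proposition}

\begin{proof}
For $M \in \bM$ and $m \in J$, expanding in the eigenvectors gives
\[
M (1,m) = \lambda_2 \,(1,m) + (\lambda_1 - \lambda_2) \,\frac{m - m_{\rm unstab}}{m_{\rm stab} - m_{\rm unstab}} \,(1,m_{\rm stab}).
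\]
The fraction is positive by (C4), so the two coefficients have the same sign. Thus the slope of $M (1,m)$ is a weighted mean of $m$ and $m_{\rm stab}$, and belongs to $J$.

Any two of the inequalities in (C5) place $J$ strictly to the left of both roots of a convex $H$, strictly to the right of both roots of a convex $H$, or strictly between the roots of a concave $H$. So in all cases $H > 0$ on $J$. Since $J$ is compact and $\bM$ is finite, there is a uniform constant $c > 1$.
\end{proof}

\section{A trapping region from winding numbers}
\label{sec:fir}

Here $f$ is the 2d BCNF. We write $O$ for the origin and $Q = \{ x \mid x_1 \le 0,\, x_2 < 0 \}$.

\subsection{Escape from the left half-plane}

For $x \in \Pi_L$, let $\chi_L(x)$ be the least $p \ge 1$ with $f^p(x) \notin \Pi_L$, or $\infty$ if there is none. The next lemma replaces the description of the preimages of $\Sigma$ in \cite[\S6.1--6.2]{Si20}. Its proof is the classical Sturm comparison argument for difference equations, see for example \cite{Ha78}.

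\begin{lemma}
For each $p \ge 1$ the set $\{ x \in \Pi_L \mid \chi_L(x) \le p \}$ is convex. Hence on the convex hull of finitely many points of $\Pi_L$, the function $\chi_L$ is at most its largest value at these points.
\label{le:convex}
\end{lemma}

\begin{proof}
Let $u_n$ be the first coordinate of the $n^{\rm th}$ iterate of $x \in \Pi_L$ under $x \mapsto A_L x + b$. It is an affine function of $x$, and $u_{n+1} = \tau_L u_n - \delta_L u_{n-1} + 1$. Define $a_0 = 0$, $a_1 = 1$, and $a_{n+1} = \tau_L a_n - \delta_L a_{n-1}$. Then $z_n = a_n u_{n+1} - a_{n+1} u_n$ satisfies $z_0 = -u_0 \ge 0$ and $z_n = \delta_L z_{n-1} + a_n$. So for $n \ge 1$,
\begin{equation}
a_1, \ldots, a_n > 0 \quad \Longrightarrow \quad a_n u_{n+1} > a_{n+1} u_n \,.
\label{eq:sturm}
\end{equation}
If $a_1, \ldots, a_p > 0$, then by \eqref{eq:sturm} $u_n > 0$ implies $u_{n+1} > 0$ for $1 \le n < p$, and the set is $\{ x \in \Pi_L \mid u_p > 0 \}$. Otherwise take the least $n \ge 1$ with $a_{n+1} \le 0$, so $n < p$. By \eqref{eq:sturm} one of $u_n$ and $u_{n+1}$ is positive, and the set is $\Pi_L$.
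\end{proof}

\subsection{The region enclosed by a closed curve}

Let $\eta$ be a closed polygonal curve, not necessarily simple, and let $w_\eta(x)$ be its {\em clockwise} winding number about $x \notin \eta$. We use the following standard properties, see for example \cite{Fu95}. The integer $w_\eta(x)$ is locally constant in $x$, and counts with signs the crossings of $\eta$ with a ray from $x$. It is additive over oriented edges, and is preserved by orientation-preserving homeomorphisms of the plane.

Let $\cR(\eta)$ be the closure of the open set $\{ x \notin \eta \mid w_\eta(x) \ge 1 \}$. It is compact, its boundary is contained in $\eta$, and $f(\cR(\eta)) = \cR(f(\eta))$.

\begin{lemma}
\begin{enumerate}
\item[\rm (i)] If $w_\eta \le w_{\eta'}$ off finitely many line segments, then $\cR(\eta) \subset \cR(\eta')$.
\item[\rm (ii)] Let $S$ be $Q$ or $\Pi_L$, and let $K$ be star-shaped about $O$. If $\eta \cap S \subset K$, then $\cR(\eta) \cap S \subset K$.
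\end{enumerate}
\label{le:wind}
\end{lemma}

\begin{proof}
For (i), deleting finitely many segments from an open set does not change its closure. For (ii), if $x \in S \setminus K$ then the ray $\{ t x \mid t \ge 1 \}$ stays in $S \setminus K$. It therefore misses $\eta$, so $w_\eta = 0$ near $x$.
\end{proof}

\subsection{Construction of the trapping region}

Fix $\beta > 0$, and let $X = (0,\beta)$ and $X^{(i)} = f^i(X)$ for $i \in \mathbb{Z}$.
\begin{itemize}
\item[(C1)] There is a least $r \ge 1$ with $X^{(r)} \in \Pi_L$, and a least $\ell \ge 1$ with $X^{(-\ell)} \in \Pi_R$.
\end{itemize}
Since $X^{(1)}_1 > 0 > X^{(-1)}_1$, we have $r, \ell \ge 2$. Put $Z = X^{(r)}$ and $V = X^{(1-\ell)}$. The sign rule of \S\ref{sec:bcnf} gives $Z \in Q$, $V_1 < 0$, and $V_2 \le 0 < f(V)_2$. It also gives $X^{(r-1)}_2 \le 0$. Thus the segment $[X^{(r-1)},Z]$ meets $\Sigma$ at a point $Y$ with $Y_2 < 0$. Likewise the segment $[V,f(V)] \subset \Pi_L$ meets the $x_1$-axis at a point $U$ with $U_1 < 0$. Let $P = f^{-1}(U) = (0,U_1 - 1)$, see Fig.~\ref{fig:curve}. The cases $Y = Z$ and $U = V$ are allowed throughout.
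\begin{itemize}
\item[(C2)] The point $Y$ is strictly above $P$. The point $Z$ belongs to the open half-plane $E_1$ above the line through $P$ and $V$, and to the open half-plane $E_2$ to the right of the line through $V$ and $f(V)$.
\end{itemize}
Finally let
\begin{equation}
p_{\rm max} = \max \left[ \chi_L(Y), \chi_L(Z) \right], \qquad
\bW = \left\{ R L^p \mid 0 \le p \le p_{\rm max} \right\}.
\label{eq:bW}
\end{equation}

\begin{figure}[t]
\begin{center}
\begin{tikzpicture}[scale=1.15]
\coordinate (O) at (0,0);      \coordinate (X) at (0,1.8);
\coordinate (Xa) at (3.2,0);   \coordinate (Xb) at (2,-1.5);
\coordinate (Z) at (-1.5,-1.1);\coordinate (Y) at (0,-1.271);
\coordinate (P) at (0,-2.4);   \coordinate (V) at (-3,-1.2);
\coordinate (fV) at (-2.2,1.2);\coordinate (U) at (-2.6,0);
\coordinate (F) at (-1,0);
\fill[gray!25] (O)--(Y)--(Z)--(F)--cycle;
\draw[gray] (-3.6,0)--(4.2,0) node[right,black]{$x_1$};
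\draw[gray] (0,-2.8)--(0,2.4) node[above,black]{$\Sigma$};
\draw[very thick] (U)--(fV)--(X)--(Xa)--(Xb)--(Y);
\draw[thick,blue] (Y)--(P)--(V)--(U);
\draw[thick,red,dashed] (Y)--(Z)--(F)--(U);
\draw[dotted] (Z)--(P) (Z)--(V) (Z)--(U);
\foreach \p in {O,X,Xa,Xb,Z,Y,P,V,fV,U,F} \fill (\p) circle (1.5pt);
\node[above right] at (O) {$O$};    \node[above right] at (X) {$X$};
\node[above right] at (Xa) {$f(X)$};\node[below right] at (Xb) {$X^{(r-1)}$};
\node[below left] at (Z) {$Z$};     \node[below right] at (Y) {$Y$};
\node[right] at (P) {$P$};          \node[left] at (V) {$V$};
\node[above left] at (fV) {$f(V)$}; \node[above left] at (U) {$U$};
\node[above] at (F) {$F$};          \node at (-0.6,-0.6) {$K$};
\node at (1.8,1.1) {$\sigma$};
\end{tikzpicture}
\caption{A schematic with $r = \ell = 3$ and $F = f(Y)$. The path $\sigma$ (black) is closed by the blue path to form $\gamma$, and by the dashed path to form $\gamma'$. The difference is a fan of clockwise triangles with apex $Z$.
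\label{fig:curve}}
\end{center}
\end{figure}

\begin{proposition}
If {\rm (C1)} and {\rm (C2)} hold, then $p_{\rm max}$ is finite, and there are a $\bW$-recurrent set $\Orec$ and a trapping region $\Otrap \subset \bigcup_{i \le 0} f^i(\Orec)$.
\label{pr:trap}
\end{proposition}

\begin{proof}
We write polygonal paths by listing their vertices in square brackets.

\myStep{1}{A forward invariant region.}
Let $\sigma = [U, X^{(2-\ell)}, \ldots, X^{(r-1)}, Y]$. This path meets $Q$ only at $Y$. Close it to form
\[
\gamma = \sigma + [Y,P,V,U],
\]
and put $\Omega = \cR(\gamma)$. The upward ray from $O$ meets $\gamma$ only at $X$, where $\gamma$ crosses from left to right, so $O \in \Omega$. Each edge of $\gamma$ lies in $\Pi_L$ or $\Pi_R$, so $f(\gamma)$ is found by mapping vertices:
\[
f(\gamma) = \sigma + [Y,Z,f(Y),U].
\]
Let $F$ be the leftmost of the points $f(Y)$ and $O$, which both lie on the $x_1$-axis. As $Y$ is above $P$, we have $U_1 < F_1 \le 0$. Put $\gamma' = \sigma + [Y,Z,F,U]$. Cancelling edges gives, off finitely many segments,
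\begin{equation}
w_\gamma - w_{\gamma'} = w_{ZYP} + w_{ZPV} + w_{ZVU} + w_{ZUF}, \qquad
w_{\gamma'} - w_{f(\gamma)} = w_{ZFf(Y)},
\label{eq:fan}
\end{equation}
where each term on the right is the winding number of a triangle. All five triangles are clockwise or degenerate. For the first this is because $Y$ is above $P$ and $Z_1 \le 0$. For the second and third it is because $Z \in E_1 \cap E_2$. For the last two it is because $U_1 < F_1 \le f(Y)_1$ and $Z_2 < 0$. Thus $w_{f(\gamma)} \le w_{\gamma'} \le w_\gamma$, and Lemma \ref{le:wind}(i) gives
\[
f(\Omega) \subset \cR(\gamma') \subset \Omega.
\]

\myStep{2}{A recurrent set.}
Let $K \subset \Pi_L$ be the union of the filled triangles $OYZ$ and $OZF$. Since $\gamma' \cap Q \subset K$, Lemma \ref{le:wind}(ii) gives
\begin{equation}
f(\Omega) \cap Q \subset K.
\label{eq:K}
\end{equation}
Now $\chi_L(O) = 1$, and either $F = O$ or $\chi_L(F) = \chi_L(Y) - 1$. So $\chi_L \le p_{\rm max}$ on $K$, by Lemma \ref{le:convex}.

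Let $K'$ be the convex hull of $P, X^{(1-\ell)}, \ldots, X^{(0)}$. The function $\chi_L$ is finite at these $X^{(i)}$. By Lemma \ref{le:convex} it is finite at $U$, hence at $P$, hence on $K'$. The set $K'$ contains $O$ and $\gamma \cap \Pi_L$, so it contains $\Omega \cap \Pi_L$ by Lemma \ref{le:wind}(ii). It also contains $Y$ and $Z$, because $Z \in Q \cap E_1 \cap E_2$ lies in one of the triangles $OPV$ and $OVU$. Thus $p_{\rm max}$ is finite, and every orbit in $\Omega$ enters $\Orec = \Omega \setminus \Pi_L$.

Let $x \in \Orec$ first return to $\Orec$ at time $n$. If $n > 1$ then $f(x) \in K$ by \eqref{eq:K}, so $n - 1 \le p_{\rm max}$. Each word in $\Gamma(x;n)$ therefore begins with $R$ and has length at most $p_{\rm max} + 1$. Cutting it before each $R$ splits it into words in $\bW$. So $\Orec$ is $\bW$-recurrent.

\myStep{3}{The images of $\Omega$ leave its boundary.}
We claim that the path $[P,V,U]$ misses $K$. Note that $O, Y, Z \in E_1$ and $O, F, Z \in E_2$. If the triangle $P V f(V)$ is clockwise or degenerate, then $U \in \overline{E_1}$ and $P \in \overline{E_2}$. In this case $F \in E_1$ and $Y \in E_2$, so $K \subset E_1 \cap E_2$, while the path lies in $\partial E_1 \cup \partial E_2$. If the triangle is anticlockwise, then $U \notin E_1$ and $P \notin E_2$. In this case the path misses $E_1 \cup E_2$, which contains $K$. This proves the claim. Also $K \cap \Sigma = [O,Y]$, so every point of $[Y,P,V,U]$ other than $Y$ and $U$ lies in $Q \setminus K$.

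The set $\Lambda = \bigcap_{n \ge 0} f^n(\Omega)$ is invariant under $f$ and $f^{-1}$. By \eqref{eq:K} it contains none of these points, nor does it contain $U = f(P)$. So it misses $[V,f(V)] = [V,U] \cup f([P,V])$. The forward images of this segment cover $\sigma$, hence $\Lambda$ misses $\gamma$, and $\Lambda \subset {\rm int}(\Omega)$. By compactness, $B = f^k(\Omega)$ is contained in ${\rm int}(\Omega)$ for some $k \ge 1$.

\myStep{4}{A trapping region.}
It is classical that such a set $\Omega$ contains a trapping region \cite{Co78,Mc88}, and here is a direct construction. Let
\[
g(x) = \sum_{i=0}^{k-1} 2^i \,{\rm dist} \left( f^i(x), B \right).
\]
For $x \in \Omega$ we have $f^k(x) \in B$, so $g(f(x)) \le g(x)/2$. Choose $\varepsilon > 0$ so that the closed $\varepsilon$-neighbourhood of $B$ lies in $\Omega$. Then $\Otrap = \{ x \mid g(x) \le \varepsilon \}$ is a compact subset of $\Omega$ that contains $B$, and it maps into the open set $\{ x \mid g(x) < \varepsilon \} \subset \Otrap$. By Step 2 it is contained in $\bigcup_{i \le 0} f^i(\Orec)$.
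\end{proof}

\section{Correctness of the algorithm}
\label{sec:algorithm}

Algorithm 7.1 of \cite{Si20} runs through finitely many values $\beta > 0$ until it finds one satisfying (C1) and (C2). It then computes $p_{\rm max}$, and returns {\tt true} only if (C3)--(C5) hold for
\begin{equation}
\bM = \left\{ A_L^p A_R \mid 0 \le p \le p_{\rm max} \right\}.
\label{eq:bM}
\end{equation}
As in \cite{Si20}, the arithmetic is assumed to be exact.

\begin{theorem}[{\cite[Theorem 7.2]{Si20}}]
Let $f$ be the 2d BCNF with $\delta_L, \delta_R > 0$. Suppose {\rm (C1)--(C5)} hold for some $\beta > 0$, with $\bM$ given by \eqref{eq:bM}, as is the case whenever the algorithm returns {\tt true}. Then $f$ has an attractor, and each point $x$ of the attractor has $\lambda(x,v) > 0$ for some $v$.
\label{th:algorithm}
\end{theorem}

\begin{proof}
The map $f$ is invertible, and \eqref{eq:bM} is the set of matrices of the words \eqref{eq:bW}. Proposition \ref{pr:trap} supplies $\Orec$ and $\Otrap$, and Proposition \ref{pr:cone} supplies the cone. Now apply Theorem \ref{th:main}.
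\end{proof}

\section{Discussion}
\label{sec:conc}

The proof in \S\ref{sec:mainProof} never asks from which side a perturbed orbit leaves the switching manifold. For this reason it applies unchanged to a continuous map that is affine on each of finitely many closed convex polyhedra covering $\mathbb{R}^N$, with one symbol for each polyhedron. This confirms an extension anticipated in \cite[\S3.4]{Si20}. Step 2 of that proof also treats every $n$, whereas in \cite{Si20} the passage from the ends of words to all times is left implicit.

Our region $\Omega$ is not the polygon of \cite{Si20}, which is closed by the segment $[Z,U]$. We close the curve along $\Sigma$, in the manner of a Bendixson sack for a planar flow, and this is what turns (C2) into the signs in \eqref{eq:fan}. We have not reproved the auxiliary facts in \cite{Si20} about that polygon, or the formulas for the preimages of $\Sigma$, because neither theorem needs them. The winding number argument is two-dimensional and uses the preservation of orientation. It would be interesting to know whether the same comparison, with the degree of a polyhedral cycle, gives useful trapping regions in higher dimensions.

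\end{document}
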